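\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{indentfirst}
\usepackage[hypertexnames=false]{hyperref}

\declaretheorem[name=Theorem]{thm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{claim}{Claim}
\newcommand{\ph}{\varphi}
\newcommand{\pb}{\overline{\varphi}}
\newcommand{\psb}{\overline{\psi}}

\begin{document}

\title{A Simple Proof of the Short Broom Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract.}
Chen and Cao proved that the missing colors of a short broom in a $\Delta$-critical graph contain at most one repetition. We give a short, self-contained proof. Its only tool is Vizing's fan lemma, and its central step is a single five-step recoloring. The earlier theorem of Cao, Chen, Jing, Stiebitz and Toft on brooms, on which the original proof depends, is not used and follows from the same argument.

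\section{Introduction}

All graphs are finite and simple, and our notation follows \cite{CC,SSTF}. We write $\Delta$ for the maximum degree of a graph $G$, and $\mathcal{C}^{\Delta}(G)$ for the set of its proper edge colorings with colors from $[1,\Delta]=\{1,\ldots,\Delta\}$. The graph $G$ is \emph{$\Delta$-critical} if it has no such coloring but each of its proper subgraphs has one. Given $\ph\in\mathcal{C}^{\Delta}(G-e)$, a vertex $v$ \emph{misses} a color if no edge at $v$ has that color. The colors missing at $v$ form the set $\pb(v)$, and $\pb(X)=\bigcup_{v\in X}\pb(v)$. A vertex set is \emph{elementary} if no color is missing at two of its vertices.

Many results on critical graphs are proved by growing an elementary set from the uncolored edge. Vizing's fans \cite{Vizing} are always elementary. Kierstead's paths \cite{Kierstead} and Tashkinov's trees \cite{Tashkinov} are elementary when more than $\Delta$ colors are available, but need not be with $\Delta$ colors. For a Kierstead path with four vertices, Kostochka and Stiebitz showed that the last vertex shares at most one missing color with the first two \cite[Theorem 3.3]{SSTF}. Brooms, introduced by Chen, Chen and Zhao \cite{CCZ}, replace the last edge of this path by a fan.

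\begin{defi}
Let $xy\in E(G)$ and $\ph\in\mathcal{C}^{\Delta}(G-xy)$. A sequence $B=(x,xy,y,yz,z,$ $zv_1,v_1,\ldots,zv_p,v_p)$ of distinct vertices and edges is a short broom with respect to $xy$ and $\ph$ if $\ph(yz)\in\pb(x)$ and $\ph(zv_i)\in\pb(\{x,y,z,v_1,\ldots,v_{i-1}\})$ for $1\le i\le p$.
\end{defi}

The condition $\ph(yz)\in\pb(x)$ belongs to the usual definition, in which a broom is a Tashkinov tree (see \cite[Section 2]{CCJLL}). In \cite{CC} it is not displayed in the definition, but is assumed from the start of the proof.

For a color $\alpha$ missing at exactly $j$ vertices of $B$, put $m_{\ph,B}(\alpha)=\max\{j-1,0\}$. Chen and Cao \cite{CC} proved the following theorem and applied it to the Vertex-splitting Conjecture and the Overfull Conjecture.

\begin{restatable}[Main Theorem]{thm}{broom}\label{main}
If $G$ is $\Delta$-critical, $xy\in E(G)$, $\ph\in\mathcal{C}^{\Delta}(G-xy)$, and $B$ is a short broom with respect to $xy$ and $\ph$, then
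\[
\sum_{\alpha\in[1,\Delta]} m_{\ph,B}(\alpha)\le 1 .
\]
\end{restatable}

Qi and Feng \cite[Lemma 3.1]{QF} gave a separate proof, also by case analysis, of the special case in which $p=2$ and both $\ph(zv_1),\ph(zv_2)$ and the repeated colors lie in $\pb(x)\cup\pb(y)$. The proof in \cite{CC} treats $d(y)=d(z)=\Delta$ in three cases with further subcases. For the remaining degrees it quotes the next theorem, due to Cao, Chen, Jing, Stiebitz and Toft \cite{CCJST}.

\begin{restatable}{thm}{smalldeg}\label{small}
In the setting of Theorem \ref{main}, if $\min\{d(y),d(z)\}<\Delta$, then $V(B)$ is elementary.
\end{restatable}

Our proof of Theorem \ref{main} treats all degrees at once. We single out two colors: the color $\zeta$ of $yz$ and a color $\eta$ missing at $y$. A five-step recoloring shows that $\eta$ and $\zeta$ cannot both be repeated (Claim \ref{c2}). Any repetition can be traded for a repetition of $\eta$ (Claim \ref{c3}), and this in turn for a repetition of $\zeta$. So two repetitions are impossible. Theorem \ref{small} then takes a few more lines.

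Several ingredients come from earlier work. Lemma \ref{fan} is the standard multifan lemma \cite[Theorem 2.1]{SSTF}, which we prove for completeness. The $\alpha$-sequences, and the standard device of moving the uncolored edge along a Kempe chain until it reaches $z$, are used in \cite{CC}. Claim \ref{c1} is a more general form of Subcase A.1 of \cite{CC} and of Case 1 of \cite[Lemma 3.1]{QF}. The idea of moving a repeated color into $\pb(x)\cup\pb(y)$ appears in Cases B and C of \cite{CC}. What is new, to our knowledge, is the reduction to the two colors $\eta,\zeta$ and the recoloring that rules them out.

\section{Proof of the Main Theorem}

\subsection{Definitions and Preliminary Results}

From now on $G$ is a graph with no $\Delta$-edge-coloring, and a \emph{coloring} is a member of $\mathcal{C}^{\Delta}(G-e)$ for some edge $e$. We use two operations on a coloring $\ph$.

For distinct colors $\alpha,\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. If $v$ misses $\alpha$ or $\beta$, then its chain is a path $P_v(\alpha,\beta,\ph)$, possibly trivial, with $v$ as an end. To \emph{swap} a chain $P$ is to interchange $\alpha$ and $\beta$ on it; the result is denoted by $\ph/P$. When $P$ is a nontrivial path, each of its ends trades one of $\alpha,\beta$ for the other as a missing color, and no other missing set changes.

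An \emph{$\alpha$-sequence at $r$} is a list $w_1,\ldots,w_t$ of distinct neighbors of $r$ with $\ph(rw_1)=\alpha$ and $\ph(rw_{i+1})\in\pb(w_i)$ for $i<t$. Its \emph{edges} are $rw_1,\ldots,rw_t$. Suppose that $\gamma$ is missing at both $r$ and $w_t$. To \emph{shift} the sequence with $\gamma$ is to give each $rw_i$ with $i<t$ the old color of $rw_{i+1}$, and to give $rw_t$ the color $\gamma$. The result is a coloring in which $r$ misses $\alpha$ instead of $\gamma$, and only the missing sets of $r,w_1,\ldots,w_t$ have changed. Afterwards the reversed list $w_t,\ldots,w_1$ is a $\gamma$-sequence whose last vertex misses $\alpha$.

\subsection{Fans and Short Brooms}

Let $\psi\in\mathcal{C}^{\Delta}(G-rs)$. The \emph{fan of $\psi$ at $r$} is the smallest set $F$ that contains $s$ and every neighbor $w$ of $r$ with $\psi(rw)\in\psb(F)$.

\begin{lem}[Vizing; see \cite{SSTF}]\label{fan}
The set $F\cup\{r\}$ is elementary. If $\alpha\in\psb(r)$, $w\in F$ and $\beta\in\psb(w)$, then $r$ and $w$ are the ends of an $(\alpha,\beta)$-chain.
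\end{lem}

\begin{proof}
For $w\in F$ there are distinct neighbors $s=w_0,w_1,\ldots,w_t=w$ of $r$ with $\psi(rw_i)\in\psb(w_{i-1})$ for $1\le i\le t$. If $r$ and $w$ missed a common color, we could shift $w_1,\ldots,w_t$ (when $t\ge1$) and then color $rs$. So $r$ shares no missing color with a vertex of its fan, under any coloring.

We prove the second statement by induction on $t$. Suppose that $r\notin Q=P_w(\alpha,\beta,\psi)$. None of $w_0,\ldots,w_{t-1}$ is an end of $Q$, because none misses $\alpha$, and any that misses $\beta$ lies on the chain of $r$ by induction. Thus $w$ is still in the fan of $\psi/Q$, where $r$ and $w$ both miss $\alpha$, a contradiction.

Finally, $r$ misses some color $\alpha$, and $P_r(\alpha,\beta,\psi)$ has only one other end. Hence no color $\beta$ is missing at two vertices of $F$.
\end{proof}

Fix a path $xyz$ of $G$. Call $\ph\in\mathcal{C}^{\Delta}(G-xy)$ \emph{good} if $\ph(yz)\in\pb(x)$. For a good coloring $\ph$, put
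\[
\zeta=\ph(yz),\qquad S=\pb(x)\cup\pb(y),
\]
and let $\ph^*$ be obtained from $\ph$ by uncoloring $yz$ and coloring $xy$ with $\zeta$. From here on, all sequences are at $z$ and avoid $x$ and $y$. Let $F_\alpha$ be the set of vertices that lie on $\alpha$-sequences, and define
\[
Y=\bigcup_{\alpha\in\pb(y)}F_\alpha,\qquad W=\bigcup_{\alpha\in S}F_\alpha,\qquad X=\{x,y,z\}\cup W .
\]
For a coloring named $\ph'$ we write $W'$ and $X'$. By construction,
\begin{equation}\label{closed}
\text{$X$ contains every neighbor $w$ of $z$ with $\ph(zw)\in\pb(X)$.}
\end{equation}
In particular, $X$ contains every short broom that begins with $x,y,z$. Call a sequence \emph{reduced} if its first edge, and no other, has a color in $S$. Deleting an initial segment shows that every vertex of $W$ is the last vertex of a reduced sequence.

\begin{lem}\label{basic}
Let $\ph$ be good and let $\eta\in\pb(y)$.
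\begin{itemize}
\item[(a)] The set $\{x,y,z\}$ is elementary. If $w\in\{x,z\}$ misses $\gamma$, then $P_y(\eta,\gamma,\ph)$ ends at $w$.
\item[(b)] The set $Y\cup\{y\}$ is elementary, and no vertex of $Y$ misses $\zeta$. If $w\in Y$ misses $\gamma$, then $P_z(\zeta,\gamma,\ph^*)$ ends at $w$.
\end{itemize}
\end{lem}

\begin{proof}
The fan of $\ph$ at $y$ contains $x$ and $z$. The fan of $\ph^*$ at $z$ contains $Y\cup\{y\}$, and $z$ misses $\zeta$ under $\ph^*$. Apply Lemma \ref{fan} to these two fans.
\end{proof}

\begin{lem}\label{keep}
Let $\ph$ be good, let $\eta\in\pb(y)$, and let $\ph'=\ph/Q$ for an $(\eta,\gamma)$-chain $Q$ that is a path.
\begin{itemize}
\item[(a)] If $Q$ has no end in $\{x,y,z\}$, then $\ph'$ is good, and $\zeta$ and the missing sets of $x,y,z$ are unchanged. If in addition a vertex of $X'$ misses $\gamma$ under $\ph'$, then $W\subseteq W'$.
\item[(b)] Both hypotheses of (a) hold if $\gamma\in\pb(\{x,y,z\})$ and $Q$ has an end in $W$.
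\end{itemize}
\end{lem}

\begin{proof}
(a) As $y$ misses $\eta$ and is not an end of $Q$, it is not on $Q$. This gives the first statement. For the second, let $w_1,\ldots,w_t$ be an $\alpha$-sequence of $\ph$ with $\alpha\in S$, and assume inductively that $w_1,\ldots,w_{i-1}\in X'$. If $\ph(zw_i)\notin\{\eta,\gamma\}$, then $zw_i$ keeps its color, which is still missing at $x$, $y$ or $w_{i-1}$. Otherwise $\ph'(zw_i)\in\{\eta,\gamma\}$, and both of these colors are missing in $X'$. Either way $w_i\in X'$ by \eqref{closed}.

(b) By Lemma \ref{basic}(a), the vertices of $\{x,y,z\}$ that miss $\eta$ or $\gamma$ are exactly the ends of $P_y(\eta,\gamma,\ph)$. So $Q$ is a different chain and has no end in $\{x,y,z\}$, and $\gamma$ stays missing at one of $x,y,z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\broom*

\begin{proof}
Let $x,y,z$ be the first three vertices of $B$. The three claims below hold for every good coloring $\ph$ and every $\eta\in\pb(y)$.

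For $\alpha\in\pb(x)$, let $P_\alpha=P_y(\eta,\alpha,\ph)$, which ends at $x$ by Lemma \ref{basic}(a). If $z\notin P_\alpha$, put $\ph_\alpha=\ph/P_\alpha$. This swap recolors no edge at $z$; in particular $\alpha\ne\zeta$. Its only effect on missing sets is that $y$ now misses $\alpha$ instead of $\eta$, and $x$ misses $\eta$ instead of $\alpha$. Hence $\ph_\alpha$ is good and has the same $\zeta$, the same $S$ and the same sequences as $\ph$.

\begin{claim}\label{c1}
For every $\alpha\in S$, the set $F_\alpha\cup F_\eta$ is elementary. If a vertex of $F_\alpha$ misses $\eta$, then $\alpha\in\pb(x)$ and $z\notin P_\alpha$.
\end{claim}

\begin{proof}
If $\alpha\in\pb(y)$, then both statements follow from Lemma \ref{basic}(b). So let $\alpha\in\pb(x)$.

Suppose that $z\in P_\alpha$, and let $zw$ be the edge at $z$ colored $\eta$. The cycle $C=P_\alpha+xy$ is odd, and no edge outside $C$ colored $\alpha$ or $\eta$ meets $C$. Uncolor $zw$, and color the path $C-zw$ alternately with $\alpha$ and $\eta$, starting with $\alpha$ at $z$. In the resulting coloring $\psi$, the vertex $z$ misses $\eta$ and $w$ misses $\alpha$. All edges at $z$ other than $zw$ keep their colors, and all vertices other than $x,y$ still miss the colors they missed before. Thus the fan of $\psi$ at $z$ contains $F_\eta$ and $F_\alpha$. By Lemma \ref{fan}, $F_\alpha\cup F_\eta$ is elementary and none of its vertices misses $\eta$, under $\psi$ and hence under $\ph$.

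Suppose that $z\notin P_\alpha$. By Lemma \ref{basic}(b), applied to $\ph$ and to $\ph_\alpha$, each of $F_\eta$ and $F_\alpha$ is elementary. Moreover, if $v\in F_\eta$ and $u\in F_\alpha$ both miss $\gamma$, then $\gamma\notin\{\zeta,\eta,\alpha\}$. So $\ph^*$ and $(\ph_\alpha)^*$ have the same $(\zeta,\gamma)$-chains. By Lemma \ref{basic}(b) again, the one starting at $z$ ends both at $v$ and at $u$. Hence $u=v$.
\end{proof}

\begin{claim}\label{c2}
If $v\in W$ misses $\eta$, then no other vertex of $W$ misses $\eta$, and no vertex of $W$ misses $\zeta$.
\end{claim}

\begin{proof}
Let $L_v$ be a reduced $\alpha$-sequence ending at $v$. By Claim \ref{c1}, $\alpha\in\pb(x)$ and $\ph_\alpha$ is defined. Since $y$ misses $\alpha$ under $\ph_\alpha$, Claim \ref{c1} for $\ph_\alpha$ shows that $F_\beta\cup F_\alpha$ is elementary for every $\beta\in S$. This proves the first statement.

Suppose that $u\in W$ misses $\zeta$, and let $L_u$ be a reduced $\beta$-sequence ending at $u$. Lemma \ref{basic}(b), applied to $\ph$ and to $\ph_\alpha$, gives $u\notin F_\eta\cup F_\alpha$. Hence $L_u$ and $L_v$ are disjoint, and $\alpha,\beta,\eta,\zeta$ are four distinct colors of $S$. Starting from $\ph^*$, in which $yz$ is uncolored, recolor as follows.
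\[
\begin{array}{cl|cc}
 & \text{operation} & y\text{ misses} & z\text{ misses}\\ \hline
 & \text{start with }\ph^* & \eta & \zeta\\
1 & \text{shift $L_u$ with $\zeta$} & \eta & \beta\\
2 & \text{swap the $(\eta,\beta)$-chain joining $y$ and $z$} & \beta & \eta\\
3 & \text{shift $L_v$ with $\eta$} & \beta & \alpha\\
4 & \text{swap the $(\beta,\alpha)$-chain joining $y$ and $z$} & \alpha & \beta\\
5 & \text{shift the reverse of $L_u$ with $\beta$} & \alpha & \zeta
\end{array}
\]
The chains in Steps 2 and 4 join $y$ and $z$ by Lemma \ref{fan}, so these swaps change no other missing set. They also recolor no edge of $L_u$ or $L_v$: as the sequences are reduced, the only colors of $S$ on these edges are $\zeta,\alpha$ at Step 2 and $\zeta,\eta$ at Step 4. Thus all three shifts are valid.

At the end, $xy$ still has color $\zeta$ and $x$ still misses $\alpha$. Recoloring $xy$ with $\alpha$ and coloring $yz$ with $\zeta$ gives a $\Delta$-edge-coloring of $G$, a contradiction.
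\end{proof}

\begin{claim}\label{c3}
Suppose that no vertex of $W$ misses $\eta$, and that two vertices of $X$ miss $\gamma$. Then swapping a suitable $(\eta,\gamma)$-chain gives a good coloring $\ph'$, with the same $\zeta$ and with $W\subseteq W'$, under which $y$ and some vertex of $W$ both miss $\eta$.
\end{claim}

\begin{proof}
By Lemma \ref{basic}(a), some $w\in W$ misses $\gamma$, so $\gamma\neq\eta$. If $\gamma\in\pb(\{x,y,z\})$, swap $P_w(\eta,\gamma,\ph)$ and apply Lemma \ref{keep}.

Otherwise two vertices $w,w'\in W$ miss $\gamma$. At most one of them lies on $P_y(\eta,\gamma,\ph)$, so we may assume that $Q=P_w(\eta,\gamma,\ph)$ has no end in $\{x,y,z\}$. Then $\ph'=\ph/Q$ is good, and $w$ misses $\eta$ under $\ph'$.

Take reduced sequences of $\ph$ ending at $w$ and at $w'$. Neither has an edge colored $\eta$, since that would put one of $w,w'$ in $F_\eta$, contrary to Claim \ref{c1}. Neither has an edge colored $\gamma$, since $\gamma\notin S$ and so an earlier vertex of the same sequence would also miss $\gamma$, again contrary to Claim \ref{c1}. Hence both sequences survive the swap, and $w,w'\in W'$. By Claim \ref{c2} for $\ph'$, the vertex $w'$ does not miss $\eta$, so it still misses $\gamma$. Now Lemma \ref{keep}(a) gives $W\subseteq W'$.
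\end{proof}

For a good coloring $\ph$, count the repetitions on $X$ by
\[
m(\ph)=\sum_{v\in X}|\pb(v)|-|\pb(X)| .
\]
The same expression with $V(B)$ in place of $X$ equals $\sum_\alpha m_{\ph,B}(\alpha)$, and it cannot decrease when vertices are added. As $V(B)\subseteq X$, it suffices to prove that $m(\ph)\le1$.

Suppose that $m(\ph)\ge2$, and fix $\eta\in\pb(y)$. The swap in Claim \ref{c3} does not decrease $m$, because it preserves each $|\pb(v)|$, adds no color to $\pb(X)$, and gives $X\subseteq X'$. So we may assume that some $v\in W$ misses $\eta$. By Lemma \ref{basic}(a) and Claim \ref{c2}, the colors $\eta$ and $\zeta$ together contribute exactly $1$ to $m(\ph)$. Hence some color $\gamma\notin\{\eta,\zeta\}$ is missing at two vertices of $X$.

Swap $P_v(\eta,\zeta,\ph)$. By Lemma \ref{keep}, the coloring stays good and $W$ loses no vertex. Now $v$ misses $\zeta$, and $\gamma$ is still missing at two vertices of $X$. By Claim \ref{c2}, no vertex of $W$ misses $\eta$, so Claim \ref{c3} applies to $\gamma$. After the $(\eta,\gamma)$-swap it provides, some vertex of $W$ misses $\eta$, while $v\in W$ still misses $\zeta$. This contradicts Claim \ref{c2}.
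\end{proof}

\section{Proof of Theorem \ref{small}}

\smalldeg*

\begin{proof}
Suppose not, and fix $\eta\in\pb(y)$. By Claim \ref{c3} we may assume that some $v\in W$ misses $\eta$. Let $L$ be a reduced $\alpha$-sequence ending at $v$. By Claim \ref{c1}, $\alpha\in\pb(x)$ and $\ph_\alpha$ is defined.

If $d(z)<\Delta$, choose $\tau\in\pb(z)$ and swap the $(\eta,\tau)$-chain joining $y$ and $z$. This recolors neither $yz$ nor an edge of $L$, and now $z$ misses $\eta$. Shifting $L$ with $\eta$ gives a good coloring in which $x$ and $z$ both miss $\alpha$, contrary to Lemma \ref{basic}(a).

If $d(y)<\Delta$, choose $\tau\in\pb(y)\setminus\{\eta\}$. Under $\ph_\alpha$, the vertices $x$ and $y$ are the ends of an $(\eta,\tau)$-chain. So swapping $P_v(\eta,\tau,\ph_\alpha)$ gives a good coloring in which $y$ misses $\alpha$ and $\tau$, and $v$ misses $\tau$. As $L$ has no edge colored $\eta$ or $\tau$, it is still an $\alpha$-sequence, so $v\in Y$. This contradicts Lemma \ref{basic}(b).
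\end{proof}

\end{document}
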